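\documentclass[12pt]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts}

\newcounter{savedresult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Components of meromorphic functions]{Sharp bounds for the components of meromorphic functions on arbitrary plane domains}
\author{Claude}
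\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A meromorphic function with $n$ poles in a plane domain is the sum of a rational component and a holomorphic component. The problem of bounding these components by the boundary values of the function goes back to Poreda, Saff and Shapiro and to Gonchar and Grigoryan. We find the exact constants. If the function is bounded by $1$ on the boundary, then its components are bounded there by $4n$ and $4n+1$. This holds on every open set, of any connectivity, and neither number can be lowered for any $n$, even on a fixed Jordan domain.

We also study how the constants depend on the domain. They equal $2n$ and $2n+1$ on every bounded convex domain, and they are asymptotic to $2\alpha n$ on a piecewise smooth domain with largest interior angle $\alpha\pi\geq\pi$. Finally, on any open set we represent the rational component as a superposition of normalized simple fractions with total mass $O(n)$.
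\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and summary of results}\label{se:results}
We begin by fixing notation and stating the problem and its solution. Earlier work is described in Section \ref{se:literature}, and some consequences are collected in Section \ref{se:applications}.

Write $\sphere$ for the Riemann sphere and $\disk$ for the open unit disk. Let $D$ be a non-empty proper open subset of $\sphere$, not necessarily connected, and let $\partial D$ be its boundary in $\sphere$. For a function $f$ on $D$ set
\[
 \|f\|_{\partial D}=\limsup_{\zeta\to\partial D}|f(\zeta)|
 =\inf_{L\subset D\ \mathrm{compact}}\ \sup_{D\setminus L}|f|.
\]
For $n\geq 1$, let $\M_n(D)$ be the set of meromorphic functions $f$ on $D$ with $\|f\|_{\partial D}<\infty$ and at most $n$ poles, counted with multiplicity.

Unless we say otherwise, we assume that $D\subset\C$. Each $f\in\M_n(D)$ then splits as
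\[
 f=Pf+Qf,
\]
where the \emph{rational component} $Pf$ is the sum of the principal parts of $f$, and the \emph{holomorphic component} $Qf$ is holomorphic in $D$. Thus $Pf(\infty)=0$, and by the maximum principle $\|Pf\|_{\partial D}$ is the maximum of $|Pf|$ on $\sphere\setminus D$. Define
\begin{align*}
 \Lambda_n(D)&=\sup\{\|Pf\|_{\partial D}\,:\,f\in\M_n(D),\ \|f\|_{\partial D}\leq 1\},\\
 \Lambda_n^*(D)&=\sup\{\|Qf\|_{\partial D}\,:\,f\in\M_n(D),\ \|f\|_{\partial D}\leq 1\}.
\end{align*}
By the triangle inequality,
\begin{equation}\label{eq:triangle}
 \Lambda_n^*(D)\leq\Lambda_n(D)+1.
\end{equation}
On a smooth boundary $P$ and $Q$ are the two Cauchy projections. These are unbounded in the uniform norm, so the restriction on the number of poles is essential.

\begin{description}
 \item[Problem] Determine $\sup_D\Lambda_n(D)$ and $\sup_D\Lambda_n^*(D)$, both over Jordan domains and over all open sets. Determine how $\Lambda_n(D)$ and $\Lambda_n^*(D)$ depend on the shape of $D$.
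\end{description}

For simply connected domains, the suprema were shown to be finite in 1976 and to be $O(n)$ in 1984. We obtain their values, and we find that allowing arbitrary connectivity does not increase them.

\medskip
\noindent\textbf{Results for all open sets.}
\begin{enumerate}
 \item For every open set $D\subset\C$ and every $n\geq1$,
 \[
  \Lambda_n(D)\leq 4n\qquad\text{and}\qquad\Lambda_n^*(D)\leq 4n+1.
 \]
 (Theorem \ref{th:main}).
 \smallskip
 \item Both inequalities are equalities, for all $n$, when $D$ is the interior of a cardioid. (Theorem \ref{th:sharp}).
 \smallskip
 \item If $\|f\|_{\partial D}\leq1$, then outside $D$ the function $Pf$ is an integral of simple fractions bounded by $1$, against a measure of mass at most $Cn$, where $C$ is absolute. This gives a bound of order $n$ for the variation of $Pf$ on an arbitrary compact set outside $D$. (Theorem \ref{th:atomic} and Corollary \ref{co:variation}).
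 \setcounter{savedresult}{\value{enumi}}
\end{enumerate}

\medskip
\noindent\textbf{Results for a given domain.}
\begin{enumerate}
 \setcounter{enumi}{\value{savedresult}}
 \item Every bounded Jordan domain satisfies $\Lambda_n(D)\geq 2n$. Equality holds if and only if $D$ is convex, and then $\Lambda_n^*(D)=2n+1$. (Theorem \ref{th:convex}).
 \smallskip
 \item Let $D$ be bounded and finitely connected, with piecewise $C^1$ boundary without cusps, and let $\alpha\pi\geq\pi$ be its largest interior angle. Then $\Lambda_n(D)/n$ and $\Lambda_n^*(D)/n$ tend to $2\alpha$. (Theorem \ref{th:corners}).
\end{enumerate}

Results (1) and (2) solve the first part of the problem completely. Results (4) and (5) solve the second part exactly for convex domains, and to leading order for piecewise smooth ones.

\subsection{Literature}\label{se:literature}
The subject begins with S.~Poreda, E.~Saff and G.~Shapiro \cite{PSS}. For a rational function $R$ with $n$ poles inside a Jordan curve, they sought lower bounds for the distance on the curve from $R$ to the polynomials, in terms of the norm of $R$. They found such bounds independent of the curve in some cases. A.~Gonchar and L.~Grigoryan \cite{GG76} proved that for simply connected $D$ the constants have a bound depending only on $n$. Grigoryan \cite{Gri} obtained the bound $C(D)n$ for Jordan domains with smooth boundary. V.~Danchenko \cite{Dan84} then proved the bound $Cn$, with an absolute constant, when $D$ is a finite union of bounded complementary components of a continuum. Such components are simply connected. Related estimates in terms of condensers and Green capacities are given in \cite{GG88,Dan03}.

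For finitely connected domains with $C^2$ boundary, S.~Kalmykov and B.~Nagy \cite{KN} proved a bound $C\log n$ when the poles are confined to a fixed compact set. Their constant depends on that set and on the domain. This estimate is a tool in the sharp Bernstein and Markov inequalities of Kalmykov, Nagy and V.~Totik \cite{KNT}.

Two special cases of our results are classical. The value $4$ for one pole is a form of the Koebe one-quarter theorem (Remark \ref{re:Koebe}). The inequality $\Lambda_n(\disk)\leq2n$ follows from K.~Glover's bound by twice the sum of the Hankel singular values \cite{Glo}. To our knowledge, the exact universal constants were not known for any $n\geq2$, even for Jordan domains. Nor do we know of an earlier bound of order $n$ which is uniform over multiply connected domains.

Our upper bound comes from writing $Pf$ as the logarithmic potential of a Jacobian. Estimating such a potential by Wirtinger's inequality on concentric circles is the standard proof of H.~Wente's inequality; see \cite{Wen,BC}. P.~Topping \cite{Top} obtained the sharp Wente inequality on general surfaces by using level curves of Green's function. What is particular to our problem is the choice of the Jacobian. We build it from the stereographic coordinates of $f$, and with this choice the estimate loses nothing. The lower bounds use poles at widely separated scales, as do the usual examples for the sharpness of Glover's bound.

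Result (3) belongs to a line of inequalities for rational functions due to E.~Dolzhenko \cite{Dol}, V.~Peller \cite{Pel}, Danchenko \cite{Dan84,Dan96} and E.~Dyn'kin \cite{Dyn}. Its proof follows Dyn'kin in measuring a contour for the Cauchy integral in the hyperbolic metric. The new point is that no connectedness or thickness is required of the complement of $D$.

\section{The upper bound on arbitrary open sets}

\subsection{An area integral for the rational component}\label{se:formula}
In this section we replace the Cauchy integral for $Pf$ by an integral over the set where $|f|$ is large.

\begin{definition}
A function $f\in\M_n(D)$ is \emph{normalized} if it has exactly $n$ poles, $\|f\|_{\partial D}<1$, and $f'\neq0$ on the set $\{|f|=1\}$.
\end{definition}

If $f\in\M_n(D)$ has exactly $n$ poles, then $f/M$ is normalized for all $M>\|f\|_{\partial D}$ outside a countable set. Our upper bounds increase with $n$, and $Pf=0$ if there are no poles. It will therefore suffice to prove these bounds for normalized functions.

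Let $f$ be normalized, and set
\[
 \Omega=\{\zeta\in D\,:\,1<|f(\zeta)|\leq\infty\},\qquad t=1/f .
\]
Then $\overline\Omega$ is a compact subset of $D$, and $\partial\Omega=\{|f|=1\}$ consists of finitely many disjoint analytic Jordan curves. The function $t$ is holomorphic near $\overline\Omega$ and maps $\Omega$ properly onto $\disk$. Since it has $n$ zeros, it takes each value in $\disk$ exactly $n$ times in $\Omega$. The residue theorem gives
\begin{equation}\label{eq:Cauchy}
 Pf(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{f(\zeta)}{z-\zeta}\,d\zeta,\qquad z\notin\overline\Omega .
\end{equation}

Define smooth functions on $\overline\Omega$ by
\begin{equation}\label{eq:ZW}
 Z=\frac{1-|t|^2}{1+|t|^2},\qquad W=\frac{2\,\overline t}{1+|t|^2},\qquad \sigma=\frac{2|t'|}{1+|t|^2}.
\end{equation}
Observe that $0\leq Z\leq1$, and that $Z=0$ on $\partial\Omega$. The map $(W,Z)$ is the composition of $\overline t$ with stereographic projection, and it covers the upper unit hemisphere in $\C\times\mathbb{R}$ exactly $n$ times. Since stereographic projection is conformal, the derivatives in the direction of any unit vector $e$ satisfy
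\begin{equation}\label{eq:conformal}
 |\partial_eZ|^2+|\partial_eW|^2=\sigma^2 .
\end{equation}
Since the hemisphere has area $2\pi$,
\begin{equation}\label{eq:area}
 \iint_\Omega\sigma^2\,dA=2\pi n .
\end{equation}

\begin{proposition}\label{pr:formula}
Let $f$ be normalized, let $u$ be a real harmonic function in a neighbourhood of $\overline\Omega$, and let $\omega=2(\partial u/\partial\zeta)\,d\zeta$. Then
\begin{equation}\label{eq:formula}
 \frac1{2\pi i}\int_{\partial\Omega}f\,\omega=\frac{2i}{\pi}\iint_\Omega Z\,du\wedge dW .
\end{equation}
\end{proposition}

\begin{proof}
Denote the left side by $c$. For $\tau\in\disk$ put
\[
 U(\tau)=\sum_{\zeta\in\Omega,\ t(\zeta)=\tau}u(\zeta),
\]
where preimages are counted with multiplicity. This function is bounded and continuous. It is harmonic away from the finitely many critical values of $t$, and hence in all of $\disk$. If $\tau$ is not a critical value, then
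\[
 2\frac{\partial U}{\partial\tau}(\tau)=\sum_{t(\zeta)=\tau}\frac{\omega}{dt}(\zeta)
 =\frac1{2\pi i}\int_{\partial\Omega}\frac{\omega}{t-\tau}.
\]
By continuity the first and last expressions agree also at $\tau=0$. Thus $U$ is the real part of a power series whose linear term is $c\tau$, and so
\begin{equation}\label{eq:Fourier}
 \int_0^{2\pi}U(\rho e^{i\phi})\,e^{-i\phi}\,d\phi=\pi c\rho,\qquad 0<\rho<1 .
\end{equation}

Writing $t=\rho e^{i\phi}$, we have $dZ=-4\rho(1+\rho^2)^{-2}d\rho$ and $W=2\rho(1+\rho^2)^{-1}e^{-i\phi}$. Hence
\[
 dZ\wedge dW=\frac{8i\rho^2}{(1+\rho^2)^3}\,e^{-i\phi}\,d\rho\wedge d\phi .
\]
Changing variables by means of $t$ and using \eqref{eq:Fourier}, we obtain
\[
 \iint_\Omega u\,dZ\wedge dW=8\pi i c\int_0^1\frac{\rho^3\,d\rho}{(1+\rho^2)^3}=\frac{\pi i c}{2},
\]
because the last integral equals $1/16$. Finally, the form $uZ\,dW$ vanishes on $\partial\Omega$. Stokes' theorem therefore gives
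\[
 \iint_\Omega Z\,du\wedge dW=-\iint_\Omega u\,dZ\wedge dW=-\frac{\pi i c}{2},
\]
which is \eqref{eq:formula}.
\end{proof}

\subsection{The estimate on concentric circles}
We now estimate the right side of \eqref{eq:formula} on each level curve of $u$ separately.

\begin{lemma}\label{le:Wirtinger}
Let $I$ be a compact interval or a circle, of length $\ell$, with length parameter $\theta$. Let $Z$ and $W$ be $C^1$ functions on $I$. If $I$ is an interval, assume that $Z$ vanishes at both endpoints. Then
\[
 \left|\int_I Z\,W_\theta\,d\theta\right|\leq\frac{\ell}{2\pi}\int_I\left(|Z_\theta|^2+|W_\theta|^2\right)d\theta .
\]
\end{lemma}

\begin{proof}
On an interval, Wirtinger's inequality gives $\|Z\|_{L^2}\leq(\ell/\pi)\|Z_\theta\|_{L^2}$. On a circle we may subtract from $Z$ its mean value, since $\int_IW_\theta\,d\theta=0$. The same inequality then holds, even with $\ell/(2\pi)$ in place of $\ell/\pi$. In both cases the left side is at most $(\ell/\pi)\|Z_\theta\|_{L^2}\|W_\theta\|_{L^2}$, and the claim follows from $2xy\leq x^2+y^2$.
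\end{proof}

For $z\in\C\setminus D$ and $r>0$, let $\ell(z,r)\in[0,2\pi]$ be the supremum of the angular lengths of the components of $D\cap\{|\zeta-z|=r\}$. It is $0$ if this set is empty.

\begin{theorem}\label{th:local}
Let $D\subset\C$ be open, let $z\in\C\setminus D$ and let $\beta>0$. Suppose that $\ell(z,r)\leq\beta\pi$ for all $r$ outside a Borel set $E\subset(0,\infty)$ with $\int_Edr/r\leq m$. Then for every $f\in\M_n(D)$,
\[
 |Pf(z)|\leq\left(2\beta n+4\sqrt{mn}\right)\|f\|_{\partial D}.
\]
\end{theorem}

\begin{proof}
It suffices to show that $|Pf(z)|\leq2\beta n+4\sqrt{mn}$ for normalized $f$. Introduce coordinates by $\zeta=z+e^{s+i\theta}$, and apply Proposition \ref{pr:formula} with $u=s=\log|\zeta-z|$. Here $\omega=d\zeta/(\zeta-z)$ and $du\wedge dW=W_\theta\,ds\wedge d\theta$. By \eqref{eq:Cauchy},
\begin{equation}\label{eq:polar}
 Pf(z)=\frac{2}{\pi i}\iint_\Omega Z\,W_\theta\,ds\,d\theta .
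\end{equation}
By \eqref{eq:conformal} we have $|Z_\theta|^2+|W_\theta|^2=e^{2s}\sigma^2$. Since $dA=e^{2s}ds\,d\theta$, equation \eqref{eq:area} becomes
\begin{equation}\label{eq:energy}
 \iint_\Omega\left(|Z_\theta|^2+|W_\theta|^2\right)ds\,d\theta=2\pi n .
\end{equation}

Suppose that $e^s\notin E$. Each component of $\Omega\cap\{|\zeta-z|=e^s\}$ then has angular length at most $\beta\pi$. It is either the whole circle or an arc with endpoints on $\partial\Omega$, where $Z=0$. Apply Lemma \ref{le:Wirtinger} to each component, sum over the components, and integrate in $s$. By \eqref{eq:energy}, these circles contribute to the integral in \eqref{eq:polar} at most
\[
 \frac{\beta}{2}\cdot2\pi n=\pi\beta n .
\]

The remaining circles have measure at most $2\pi m$ with respect to $ds\,d\theta$. By $0\leq Z\leq1$, the Cauchy--Schwarz inequality and \eqref{eq:energy}, they contribute at most $2\pi\sqrt{mn}$. Adding the two contributions and multiplying by $2/\pi$ proves the theorem.
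\end{proof}

\begin{theorem}\label{th:main}
Let $D\subset\C$ be any open set, and let $f\in\M_n(D)$. Then
\[
 \|Pf\|_{\partial D}\leq4n\,\|f\|_{\partial D}\qquad\text{and}\qquad
 \|Qf\|_{\partial D}\leq(4n+1)\,\|f\|_{\partial D}.
\]
\end{theorem}

\begin{proof}
The hypothesis of Theorem \ref{th:local} always holds with $\beta=2$ and $m=0$. This gives the first inequality, and the second follows from $Qf=f-Pf$.
\end{proof}

The theorem has a M\"obius invariant form. If $D$ is a proper open subset of $\sphere$ and $f\in\M_n(D)$, we call a rational function $R$ a \emph{rational component} of $f$ if all its poles lie in $D$ and $f-R$ is holomorphic in $D$. It is unique up to an additive constant.

\begin{corollary}\label{co:Moebius}
Let $D$ be a proper open subset of $\sphere$, and let $R$ be a rational component of $f\in\M_n(D)$. Then
\[
 |R(a)-R(b)|\leq4n\,\|f\|_{\partial D}\qquad\text{for all }a,b\in\sphere\setminus D.
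\]
\end{corollary}

\begin{proof}
After a M\"obius transformation we may assume that $b=\infty$. Then $R-R(b)=Pf$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{remark}\label{re:Koebe}
Let $\psi\colon\disk\to D\subset\C$ be conformal, and let $f=1/\psi^{-1}$. Then $f\in\M_1(D)$, $\|f\|_{\partial D}=1$ and $Pf(z)=\psi'(0)/(z-\psi(0))$. In this case Theorem \ref{th:main} says that $|z-\psi(0)|\geq|\psi'(0)|/4$ for $z\notin D$. It is thus an extension of the Koebe one-quarter theorem to maps of degree $n$.
\end{remark}

\section{The constants of a given domain}

In this section we show that each of the $n$ poles can make its own full contribution to $Pf$ at a single boundary point. The construction is given in Section \ref{se:construction}. We compare it with Theorem \ref{th:local} in Section \ref{se:values}.

\subsection{Poles at separated scales}\label{se:construction}
Let $G$ be one of the two components of the complement in $\sphere$ of a Jordan curve in $\C$, and let $\varphi\colon G\to\disk$ be conformal. The conformal radius of $G$ at a finite point $a$ is
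\[
 \rad(G,a)=\frac{1-|\varphi(a)|^2}{|\varphi'(a)|}.
\]
It does not depend on $\varphi$, and it increases with $G$. For $z\in\partial G$ put
\[
 \kappa(G,z)=\limsup_{G\ni a\to z}\frac{\rad(G,a)}{|a-z|}.
\]

\begin{proposition}\label{pr:lower}
Let $D$ be a bounded domain whose boundary consists of finitely many disjoint Jordan curves. Let $z$ lie on the boundary curve $\Gamma$, and let $G$ be the component of $\sphere\setminus\Gamma$ containing $D$. Then
\begin{equation}\label{eq:lower}
 \Lambda_n(D)\geq n\,\kappa(G,z)\qquad\text{and}\qquad\Lambda_n^*(D)\geq n\,\kappa(G,z)+1 .
\end{equation}
If $D=G$, then also
\begin{equation}\label{eq:lower_fixed}
 \Lambda_n(D)\geq\frac{\rad(D,a)}{|a-z|}+(n-1)\,\kappa(D,z)\qquad\text{for every }a\in D.
\end{equation}
These inequalities remain true if the suprema defining $\Lambda_n(D)$ and $\Lambda_n^*(D)$ are restricted to functions which extend continuously to $\partial D$.
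\end{proposition}

\begin{proof}
By Carath\'eodory's theorem $\varphi$ extends to a homeomorphism of the closures, and we may assume that $\varphi(z)=1$. Take a sequence of points of $D$ which tends to $z$ and realizes the upper limit $\kappa(G,z)$. Its image under $\varphi$ tends to the unit circle. By choosing sufficiently sparse terms, we obtain a sequence of $n$-tuples $(a_1,\dots,a_n)$ along which, with $w_j=\varphi(a_j)$,
\begin{equation}\label{eq:tuples}
 a_j\to z,\qquad\frac{\rad(G,a_j)}{|a_j-z|}\to\kappa(G,z),\qquad
 \frac{(1-|w_j|^2)(1-|w_k|^2)}{|1-w_j\overline{w_k}|^2}\to0\quad(j\neq k).
\end{equation}

Let $B$ be a Blaschke product of degree $n$ with zeros $w_1,\dots,w_n$. Choose unimodular numbers $\epsilon_j$ such that
\[
 x_j=\frac{\epsilon_j}{B'(w_j)\,\varphi'(a_j)\,(z-a_j)}
\]
is positive. The Schwarz--Pick lemma gives $(1-|w_j|^2)|B'(w_j)|\leq1$, and so
\begin{equation}\label{eq:xj}
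 x_j\geq\frac{\rad(G,a_j)}{|a_j-z|}.
\end{equation}

Fix $0<q<1$. By \eqref{eq:tuples}, the matrix with entries
\[
 (1-|w_j|^2)^{1/2}\;\frac{1-q^2\epsilon_j\overline{\epsilon_k}}{1-w_j\overline{w_k}}\;(1-|w_k|^2)^{1/2}
\]
tends to $1-q^2$ times the identity. Hence it is positive definite for all tuples sufficiently far along the sequence. For such a tuple, Pick's theorem \cite[Chapter I, Theorem 2.2]{Gar} provides a finite Blaschke product $g$ with $g(w_j)=q\epsilon_j$ for every $j$.

Next we adjust the value at $z$. With $\xi=(1-w)/(1+w)$, $\eta>0$ and $|\gamma|<\pi/2$, the function
\[
 b(w)=\frac{\xi-\eta e^{i\gamma}}{\xi+\eta e^{-i\gamma}}
\]
is an automorphism of $\disk$, and $b(w_j)\to1$ as $\eta\to0$. The value $b(1)=-e^{2i\gamma}$ can be any unimodular number other than $1$. Allowing also $b\equiv1$, we can therefore arrange that
\[
 \frac{g(1)b(1)}{B(1)}=-1\qquad\text{and}\qquad\operatorname{Re}b(w_j)\geq q\quad\text{for all }j.
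\]

Let $f$ be the restriction of $(gb/B)\circ\varphi$ to $D$. Its poles are $a_1,\dots,a_n$ and are simple. It is continuous up to $\partial D$, and $f(z)=-1$. Computing the residues, we find that $Pf(z)=q\sum_jb(w_j)x_j$. Hence
\begin{equation}\label{eq:values}
 \operatorname{Re}Pf(z)\geq q^2\sum_{j=1}^nx_j,\qquad
 |Qf(z)|=|1+Pf(z)|\geq1+q^2\sum_{j=1}^nx_j .
\end{equation}
On $\Gamma$ we have $|f|=1$. The other boundary curves of $D$ form a fixed compact subset of $G$. There $|f|\leq1/|B\circ\varphi|$, and the right side tends uniformly to $1$ because every $w_j$ tends to $1$. Thus $\|f\|_{\partial D}\to1$ along the sequence of tuples. Now \eqref{eq:lower} follows from \eqref{eq:tuples}, \eqref{eq:xj} and \eqref{eq:values} on letting $q\to1$.

If $D=G$, there are no other boundary curves. We may then keep $a_1=a$ fixed and choose $a_2,\dots,a_n$ as before. The last condition in \eqref{eq:tuples} still holds, and the same argument gives \eqref{eq:lower_fixed}.
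\end{proof}

\begin{lemma}\label{le:kappa}
Let $z\in\partial G$.
\begin{enumerate}
 \item If $G$ contains an open disk with $z$ on its boundary, then $\kappa(G,z)\geq2$.
 \item If $G$ contains an open circular sector with vertex $z$ and opening $\beta\pi$, where $0<\beta<2$, then $\kappa(G,z)\geq2\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $z=0$ and that the disk or sector is bisected by the positive axis. The disk $\Delta$ with diameter $(0,d)$ has conformal radius $2x(1-x/d)$ at $x\in(0,d)$. Letting $x\to0$ gives (1). In case (2), $G$ contains the univalent image of $\Delta$ under $\zeta\mapsto\zeta^\beta$ when $d$ is small. Hence $\rad(G,x^\beta)\geq2\beta x^\beta(1-x/d)$, and we again let $x\to0$.
\end{proof}

\subsection{Exact and asymptotic values}\label{se:values}
We first show that Theorem \ref{th:main} cannot be improved.

\begin{theorem}\label{th:sharp}
Let $D=\{(1+w)^2:w\in\disk\}$ be the interior of a cardioid. Then
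\[
 \Lambda_n(D)=4n\qquad\text{and}\qquad\Lambda_n^*(D)=4n+1\qquad\text{for all }n\geq1.
\]
The suprema of $\Lambda_n$ and $\Lambda_n^*$ over Jordan domains with analytic boundary have the same values.
\end{theorem}

\begin{proof}
The set $D$ is a Jordan domain. For every $\beta<2$ it contains a sector with vertex $0$ and opening $\beta\pi$, so $\kappa(D,0)\geq4$ by Lemma \ref{le:kappa}. The first claim now follows from Proposition \ref{pr:lower} and Theorem \ref{th:main}.

For the second claim, restrict the nearly extremal functions, which are continuous up to $\partial D$, to the domains $\{(1+w)^2:|w|<r\}$. For $r$ close to $1$ their components are unchanged, and the boundary norms converge as $r\to1$.
\end{proof}

In the original setting of \cite{PSS} the result reads as follows.

\begin{corollary}\label{co:PSS}
Let $\Gamma\subset\C$ be a Jordan curve. Let $R$ be a rational function of degree at most $n$ which vanishes at $\infty$ and has all its poles inside $\Gamma$. Then for every polynomial $p$,
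\[
 \max_\Gamma|R-p|\geq\frac1{4n}\max_\Gamma|R| .
\]
For each $n$, the constant $1/(4n)$ is the largest possible.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to $f=R-p$ on the interior of $\Gamma$. For sharpness, take a nearly extremal $f$ on the cardioid which is continuous up to the boundary. By Mergelyan's theorem, $Qf$ is a uniform limit of polynomials on the closed domain.
\end{proof}

Convex domains lie at the opposite extreme. We will use the following known characterization; see \cite{Keo} and \cite[Theorem 4]{HM}. A simply connected domain $D\subsetneq\C$ is convex if and only if
\begin{equation}\label{eq:Keogh}
 \rad(D,a)\leq2\dist(a,\partial D)\qquad\text{for all }a\in D .
\end{equation}

\begin{theorem}\label{th:convex}
Let $D$ be a bounded Jordan domain and let $n\geq1$. Then $\Lambda_n(D)\geq2n$ and $\Lambda_n^*(D)\geq2n+1$. Moreover, $\Lambda_n(D)=2n$ if and only if $D$ is convex, and in that case $\Lambda_n^*(D)=2n+1$.
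\end{theorem}

\begin{proof}
Let $a\in D$, and let $z$ be a boundary point nearest to $a$. Then $\kappa(D,z)\geq2$ by Lemma \ref{le:kappa}, and \eqref{eq:lower} gives the lower bounds. By \eqref{eq:lower_fixed} we also have
\[
 \Lambda_n(D)\geq\frac{\rad(D,a)}{\dist(a,\partial D)}+2(n-1).
\]
So $\Lambda_n(D)=2n$ implies \eqref{eq:Keogh}, and hence convexity.

Conversely, let $D$ be convex and let $z\in\partial D$. Then $D$ lies on one side of a line through $z$, so $\ell(z,r)\leq\pi$ for all $r$. Theorem \ref{th:local} with $\beta=1$ and $m=0$ gives $\Lambda_n(D)\leq2n$. The value of $\Lambda_n^*(D)$ then follows from \eqref{eq:triangle}.
\end{proof}

The next theorem identifies, asymptotically, the constant in Grigoryan's estimate $C(D)n$. It equals $2$ for every $C^1$ domain. Here $C^1$ arcs are understood to have non-vanishing derivative up to their endpoints.

\begin{theorem}\label{th:corners}
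Let $D$ be a bounded domain whose boundary consists of finitely many disjoint piecewise $C^1$ Jordan curves, with all interior angles in $(0,2\pi)$. Let $\alpha\pi$ be the largest interior angle, the angle at a smooth point being $\pi$. Then $\Lambda_n(D)\geq2\alpha n$ and $\Lambda_n^*(D)\geq2\alpha n+1$ for all $n$, and
\[
 \lim_{n\to\infty}\frac{\Lambda_n(D)}n=\lim_{n\to\infty}\frac{\Lambda_n^*(D)}n=2\alpha .
\]
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition \ref{pr:lower} and Lemma \ref{le:kappa}, applied at a point with angle $\alpha\pi$.

For the upper bound, fix $\beta>\alpha$. Let $S\subset\partial D$ be a non-empty finite set containing all the corners, and put $d(z)=\dist(z,S)$. We claim that there is an $L>1$ such that
\begin{equation}\label{eq:goodscales}
 \ell(z,r)\leq\beta\pi\quad\text{whenever}\quad z\in\partial D,\quad r<1/L,\quad r\notin[d(z)/L,\,Ld(z)].
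\end{equation}
If not, there are $z_k\in\partial D$ and $r_k\to0$ such that $\ell(z_k,r_k)>\beta\pi$ and $d(z_k)/r_k$ tends either to $0$ or to $\infty$.

In the first case, along a subsequence, $z_k$ is within $o(r_k)$ of a fixed point of $S$. The angular measure of $D\cap\{|\zeta-z_k|=r_k\}$ then tends to the interior angle at that point. In the second case, since there are no cusps, the part of $\partial D$ within distance $2r_k$ of $z_k$ eventually lies on a single $C^1$ arc through $z_k$ whose tangent direction varies by $o(1)$. The same angular measure then tends to $\pi$. In both cases the limit is at most $\alpha\pi$. This contradiction proves \eqref{eq:goodscales}.

We also have $\ell(z,r)=0$ for $r>\diam D$. Theorem \ref{th:local} therefore applies at every $z\in\partial D$ with $m=2\log L+\log^+(L\diam D)$, which does not depend on $z$ or $n$. It follows that $\limsup_n\Lambda_n(D)/n\leq2\beta$. Letting $\beta\to\alpha$ and using \eqref{eq:triangle} completes the proof.
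\end{proof}

\begin{remark}
Suppose in addition that every boundary point is the vertex of an infinite open sector of opening $(2-\alpha)\pi$ disjoint from $D$. Then Theorem \ref{th:local} applies with $\beta=\alpha$ and $m=0$, so the lower bounds in Theorem \ref{th:corners} are equalities for every $n$. For example, the L-shaped domain $(-1,1)^2\setminus[0,1)^2$ has $\Lambda_n=3n$ and $\Lambda_n^*=3n+1$.
\end{remark}

\section{Representation of the rational component by simple fractions}

\subsection{A short contour around the poles}
In this section we find a level curve of $|f|$ whose length, measured relative to the distance from the boundary, is $O(n)$. The letter $C$ denotes absolute constants, which may differ between occurrences.

Let $f$ be normalized, with $\Omega$ and $t$ as in Section \ref{se:formula}. Put $\delta(\zeta)=\dist(\zeta,\partial\Omega)$. Let $\lambda$ be the density of the hyperbolic metric of curvature $-1$ on the components of $\Omega$.

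\begin{lemma}\label{le:hyparea}
We have $\iint_{\{|t|<1/2\}}\lambda^2\,dA\leq16\pi n/3$.
\end{lemma}

\begin{proof}
Let $\lambda_0=2|t'|/(1-|t|^2)$ and $v=\log(\lambda/\lambda_0)$. By the Schwarz--Pick lemma, $v\geq0$. Choose $\rho_0\in(0,1)$ such that the annulus $A=\{\rho_0<|\tau|<1\}$ contains no critical value of $t$. Then $t\colon t^{-1}(A)\to A$ is a covering, so on $t^{-1}(A)$ the density $\lambda$ is at most the pull-back of the hyperbolic density of $A$. The ratio of the hyperbolic densities of $A$ and $\disk$ tends to $1$ as $|\tau|\to1$. Hence $v\to0$ uniformly at $\partial\Omega$.

A component of $\Omega$ on which $t$ has degree $d$ has $k\leq d$ boundary curves. By the Riemann--Hurwitz formula it contains $d+k-2$ critical points of $t$. The total number $N$ of critical points, with multiplicity, is therefore at most $2n$.

In the sense of distributions, $\Delta v$ equals $\lambda^2-\lambda_0^2$ minus a mass $2\pi$ at each critical point, counted with multiplicity. For $\rho_0<\rho<1$ set
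\[
 J(\rho)=\int_0^{2\pi}\sum_{t(\zeta)=\rho e^{i\phi}}v(\zeta)\,d\phi .
\]
Then $\rho J'(\rho)$ is the outward flux of $\nabla v$ through $\{|t|=\rho\}$, and Green's formula gives
\[
 \rho J'(\rho)=\iint_{\{|t|<\rho\}}(\lambda^2-\lambda_0^2)\,dA-2\pi N .
\]
Since $J\geq0$ and $J(\rho)\to0$ as $\rho\to1$, there are $\rho$ arbitrarily close to $1$ with $J'(\rho)\leq0$. The integrand is non-negative, so
\[
 \iint_\Omega(\lambda^2-\lambda_0^2)\,dA\leq2\pi N\leq4\pi n .
\]
Finally, the integral of $\lambda_0^2$ over $\{|t|<1/2\}$ is $n$ times the hyperbolic area of $\{|\tau|<1/2\}$ in $\disk$, that is, $4\pi n/3$.
\end{proof}

On multiply connected domains $\lambda$ is not uniformly comparable to $1/\delta$. The loss is measured by a theorem of Beardon and Pommerenke \cite[Theorem 1]{BP}. For $\zeta$ in a component $G$ of $\Omega$, let
\[
 \chi(\zeta)=\inf\left\{\left|\log\frac{|\zeta-a|}{|b-a|}\right|\,:\,a,b\in\partial G,\ a\neq b,\ |\zeta-a|=\delta(\zeta)\right\}.
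\]
Their theorem gives
\begin{equation}\label{eq:BP}
 \frac1{\delta(\zeta)}\leq C\,(1+\chi(\zeta))\,\lambda(\zeta).
\end{equation}
The next lemma shows that the decay of $t'$ compensates for the factor $1+\chi$.

\begin{lemma}\label{le:pointwise}
We have $|t'|/\delta\leq C\lambda^2$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $\zeta$ in a component $G$, and write $\delta$ and $\chi$ for the values at $\zeta$. We claim that
\begin{equation}\label{eq:decay}
 \delta\,|t'(\zeta)|\leq6e^{-\chi}.
\end{equation}
If $\chi\leq1$, this follows from Cauchy's estimate $\delta|t'(\zeta)|\leq1$. If $\chi>1$, let $a\in\partial G$ be nearest to $\zeta$. The annulus $\{\delta e^{-\chi}<|w-a|<\delta e^{\chi}\}$ contains $\zeta$ and no point of $\partial G$, so it lies in $G$. There we may write
\[
 t(w)=\sum_{k\in\mathbb{Z}}c_k\left(\frac{w-a}{\delta}\right)^k,
\]
and $|c_k|\leq e^{-|k|\chi}$ because $|t|<1$. Hence $\delta|t'(\zeta)|\leq2\sum_{k\geq1}ke^{-k\chi}\leq6e^{-\chi}$, which proves \eqref{eq:decay}.

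Combining \eqref{eq:decay} with \eqref{eq:BP} gives $|t'|/\delta\leq Ce^{-\chi}(1+\chi)^2\lambda^2\leq C\lambda^2$.
\end{proof}

\begin{proposition}\label{pr:contour}
There is a regular value $\rho\in(1/4,1/2)$ of $|t|$ such that
\[
 \int_{\{|t|=\rho\}}\frac{|d\zeta|}{\delta(\zeta)}\leq Cn .
\]
\end{proposition}

\begin{proof}
By the coarea formula and Lemmas \ref{le:pointwise} and \ref{le:hyparea},
\[
 \int_{1/4}^{1/2}\int_{\{|t|=\rho\}}\frac{|d\zeta|}{\delta}\,d\rho
 =\iint_{\{1/4<|t|<1/2\}}\frac{|t'|}{\delta}\,dA\leq Cn .
\]
All but finitely many $\rho$ in this range are regular values, and the claim follows.
\end{proof}

\subsection{The representation and the estimate of the variation}
For an open set $D\subsetneq\C$ and $\zeta\in D$, put $\delta_D(\zeta)=\dist(\zeta,\C\setminus D)$. The simple fraction $z\mapsto\delta_D(\zeta)/(z-\zeta)$ has maximum modulus $1$ on $\sphere\setminus D$.

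\begin{theorem}\label{th:atomic}
Let $D\subsetneq\C$ be open, and let $f\in\M_n(D)$ satisfy $\|f\|_{\partial D}\leq1$. There is a complex measure $\mu$, with compact support in $D$ and total variation at most $Cn$, such that
\[
 Pf(z)=\int\frac{\delta_D(\zeta)}{z-\zeta}\,d\mu(\zeta)
\]
for all $z$ in a neighbourhood of $\sphere\setminus D$. The constant $C$ is absolute.
\end{theorem}

\begin{proof}
After dividing by a number in $(1,2)$, we may assume that $f$ is normalized. Let $\gamma$ be the contour $\{|t|=\rho\}$ of Proposition \ref{pr:contour}, oriented as the boundary of $\{|t|<\rho\}$. This set contains all the poles, so \eqref{eq:Cauchy} holds with $\gamma$ in place of $\partial\Omega$. Define $\mu$ on $\gamma$ by
\[
 d\mu(\zeta)=\frac{f(\zeta)\,d\zeta}{2\pi i\,\delta_D(\zeta)} .
\]
On $\gamma$ we have $|f|=1/\rho<4$ and $\delta_D\geq\delta$. Proposition \ref{pr:contour} now bounds the total variation.
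\end{proof}

Thus a linear estimate for simple fractions extends to rational components at the cost of a factor $Cn$. We illustrate this with the variation. For a compact set $K\subset\C$ with at least two points, and a finite positive measure $\nu$ on $K$, let
\[
 V(K,\nu)=\sup_{\zeta\in\C\setminus K}\ \dist(\zeta,K)\int_K\frac{d\nu(z)}{|z-\zeta|^2}.
\]
This is the supremum of $\int_K|r'|\,d\nu$ over the simple fractions $r$ of norm $1$ on $K$.

\begin{corollary}\label{co:variation}
Let $D$ be an open subset of $\sphere\setminus K$, and let $R$ be a rational component of $f\in\M_n(D)$. Then
\[
 \int_K|R'|\,d\nu\leq Cn\,V(K,\nu)\,\|f\|_{\partial D}.
\]
In particular, $\int_K|R'|\,d\nu\leq Cn\,V(K,\nu)\max_K|R|$ for every rational function $R$ of degree at most $n$ without poles on $K$.
\end{corollary}

\begin{proof}
We may assume that $\|f\|_{\partial D}\leq1$. Send a point of $K$ to $\infty$ by a M\"obius transformation, apply Theorem \ref{th:atomic}, and transform back. Near $K$, this writes $R$ as a constant plus an integral, of mass at most $Cn$, of rational functions $r$ of degree one with $|r|\leq1$ on $K$. It therefore suffices to show that $\int_K|r'|\,d\nu\leq32V$ for such $r$, where $V=V(K,\nu)$.

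Let $d=\diam K$. Testing $V$ at a point whose distance from $K$ is $d$ gives $\nu(K)\leq4dV$. If $r$ is a polynomial, then $|r'|\leq2/d$ and we are done.

Otherwise $r(z)=c_0+c_1/(z-\zeta)$. Put $h=\dist(\zeta,K)$. Choose $z_1\in K$ nearest to $\zeta$, and $z_2\in K$ with $|z_1-z_2|\geq d/2$. From $|r(z_1)-r(z_2)|\leq2$ we get $|c_1|\leq4h(h+d)/d$. If $h\leq d$, then $|c_1|\leq8h$ and the integral is at most $8V$. If $h>d$, then $|r'|\leq8/d$ on $K$ and the integral is at most $32V$.

The last statement is the case $D=\sphere\setminus K$ and $f=R$.
\end{proof}

\begin{remark}
When $K$ is a rectifiable curve and $\nu$ is arc length, this estimate was proved in \cite{Dan84} with $n\log^3(en)$ in place of $n$. For rational functions on curves of finite density, see \cite{Dan96}. If $\nu$ gives mass at most $Mr$ to every disk of radius $r$, then integration by parts shows that $V(K,\nu)\leq2M$. Corollary \ref{co:variation} therefore gives a Dolzhenko-type inequality of order $n$ on every compact set of finite density, connected or not.
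\end{remark}

\section{Applications}\label{se:applications}

The constant in Theorem \ref{th:main} involves no geometric information. This makes it useful when the domain is rough, or when it is defined implicitly and its connectivity is unknown. We give an example of each kind, and then an extension to higher genus.

The first example is the jump problem, in which a function on $\partial D$ is to be split into parts holomorphic on the two sides. On an arbitrary boundary there is no Cauchy integral, but rational approximation can take its place. For $h\in C(\partial D)$, let $E_k(h)$ be the uniform distance on $\partial D$ from $h$ to the rational functions of degree at most $k$ without poles on $\partial D$.

\begin{corollary}
Let $D\subset\C$ be any bounded open set, and let $h\in C(\partial D)$ satisfy $\sum_{k\geq0}E_k(h)<\infty$. Then $h=h_++h_-$ on $\partial D$, where $h_+$ is continuous on $\overline D$ and holomorphic in $D$, while $h_-$ is continuous on $\sphere\setminus D$, holomorphic in $\sphere\setminus\overline D$ and zero at $\infty$.
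\end{corollary}

\begin{proof}
Put $e_j=E_{2^j}(h)+4^{-j}$. Since $E_k(h)$ is non-increasing, $\sum_j2^je_j<\infty$. Choose rational functions $g_j$ of degree at most $2^j$ with $|h-g_j|\leq e_j$ on $\partial D$. The difference $g_{j+1}-g_j$ has at most $3\cdot2^j$ poles, and its modulus on $\partial D$ is at most $2e_j$. By Theorem \ref{th:main},
\[
 |Pg_{j+1}-Pg_j|\leq24\cdot2^je_j\qquad\text{on }\sphere\setminus D .
\]
Hence $Pg_j$ converges uniformly on $\sphere\setminus D$ to a function $h_-$. Then $Qg_j=g_j-Pg_j$ converges uniformly on $\partial D$, and so on $\overline D$, to a function $h_+$. These limits have the required properties.
\end{proof}

The second example concerns resolvents. A natural choice of $D$ here is a component of the pseudospectrum $\{\zeta:\|(\zeta-T)^{-1}\|>1/\varepsilon\}$, which need not be simply connected.

\begin{corollary}
Let $T$ be a bounded operator on a complex Banach space. Let $D\subset\C$ be a bounded open set such that $\partial D$ avoids the spectrum and $\|(\zeta-T)^{-1}\|\leq1/\varepsilon$ on $\partial D$. Suppose that the Riesz projection $\Pi$ for the part of the spectrum in $D$ has finite rank $n\geq1$. Then for $z\in\partial D$,
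\[
 \|(z-T)^{-1}\Pi\|\leq\frac{4n}{\varepsilon}\qquad\text{and}\qquad\|(z-T)^{-1}(I-\Pi)\|\leq\frac{4n+1}{\varepsilon}.
\]
\end{corollary}

\begin{proof}
Let $x$ be a unit vector and $y$ a functional of norm one. The function $f(\zeta)=y((\zeta-T)^{-1}x)$ belongs to $\M_n(D)$, since the order of each pole of the resolvent is at most its algebraic multiplicity. Moreover $Pf(z)=y((z-T)^{-1}\Pi x)$. Apply Theorem \ref{th:main} and take the supremum over $x$ and $y$.
\end{proof}

Finally, the constant $4n$ is independent of the genus as well as of the connectivity. Let $X$ be a compact Riemann surface, and let $a,b\in X$ be distinct. Let $\omega_{a,b}$ be the differential of the third kind with residue $1$ at $a$, residue $-1$ at $b$, and purely imaginary periods. For open $D\subset X\setminus\{a,b\}$, define $\M_n(D)$ as before. On the sphere, the following theorem is Corollary \ref{co:Moebius}.

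\begin{theorem}
For every open set $D\subset X\setminus\{a,b\}$ and every $f\in\M_n(D)$,
\[
 \Bigl|\sum_{p\in D}\Res_p(f\,\omega_{a,b})\Bigr|\leq4n\,\|f\|_{\partial D}.
\]
\end{theorem}

\begin{proof}
Normalize $f$ and define $\Omega$, $Z$ and $W$ as in Section \ref{se:formula}. The function $u=\operatorname{Re}\int\omega_{a,b}$ is single-valued and harmonic on $X\setminus\{a,b\}$. It tends to $-\infty$ at $a$ and to $+\infty$ at $b$. The proof of Proposition \ref{pr:formula} does not use planarity, so the sum of the residues equals $(2i/\pi)\iint_\Omega Z\,du\wedge dW$.

Away from the finitely many zeros of $\omega_{a,b}$, use local coordinates $s+i\theta=\int\omega_{a,b}$ with $s=u$. Then $du\wedge dW=W_\theta\,ds\wedge d\theta$. Equation \eqref{eq:energy} still holds, since its integrand is the pull-back of the spherical area form.

For all but finitely many $s$, the set $\{u=s\}$ is a finite union of smooth closed curves. Orient them as the boundary of $\{u<s\}$. Then $d\theta>0$ along them, and their total $\theta$-length is $2\pi$ by the residue theorem. Hence Lemma \ref{le:Wirtinger} applies, with $\ell\leq2\pi$, to every component of $\Omega\cap\{u=s\}$. Summing over the components and integrating in $s$ gives $|\iint_\Omega Z\,du\wedge dW|\leq2\pi n$, and the theorem follows.
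\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A.~F. Beardon and Ch.~Pommerenke, \emph{The Poincar\'e metric of plane domains}, J. London Math. Soc. (2) \textbf{18} (1978), 475--483.

\bibitem{BC} H.~Brezis and J.-M. Coron, \emph{Multiple solutions of $H$-systems and Rellich's conjecture}, Comm. Pure Appl. Math. \textbf{37} (1984), 149--187.

\bibitem{Dan84} V.~I. Danchenko, \emph{On separation of singularities of meromorphic functions}, Mat. Sb. (N.S.) \textbf{125(167)} (1984), 181--198.

\bibitem{Dan96} V.~I. Danchenko, \emph{Several integral estimates of the derivatives of rational functions on sets of finite density}, Sb. Math. \textbf{187} (1996), 1443--1463.

\bibitem{Dan03} V.~I. Danchenko, \emph{Estimates of Green potentials. Applications}, Sb. Math. \textbf{194} (2003), 63--88.

\bibitem{Dol} E.~P. Dolzhenko, \emph{Some exact integral estimates of the derivatives of rational and algebraic functions. Applications}, Anal. Math. \textbf{4} (1978), 247--268.

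\bibitem{Dyn} E.~Dyn'kin, \emph{Inequalities for rational functions}, J. Approx. Theory \textbf{91} (1997), 349--367.

\bibitem{Gar} J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{Glo} K.~Glover, \emph{All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds}, Internat. J. Control \textbf{39} (1984), 1115--1193.

\bibitem{GG76} A.~A. Gonchar and L.~D. Grigoryan, \emph{On estimates of the norm of the holomorphic component of a meromorphic function}, Math. USSR-Sb. \textbf{28} (1976), 571--575.

\bibitem{GG88} A.~A. Gonchar and L.~D. Grigoryan, \emph{On an estimate of the components of bounded analytic functions}, Math. USSR-Sb. \textbf{60} (1988), 291--295.

\bibitem{Gri} L.~D. Grigoryan, \emph{Estimates of the norm of the holomorphic components of functions meromorphic in domains with a smooth boundary}, Math. USSR-Sb. \textbf{29} (1976), 139--146.

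\bibitem{HM} R.~Harmelin and D.~Minda, \emph{Quasi-invariant domain constants}, Israel J. Math. \textbf{77} (1992), 115--127.

\bibitem{KN} S.~Kalmykov and B.~Nagy, \emph{On estimate of the norm of the holomorphic component of a meromorphic function in finitely connected domains}, Zap. Nauchn. Sem. POMI \textbf{440} (2015), 123--137.

\bibitem{KNT} S.~Kalmykov, B.~Nagy and V.~Totik, \emph{Bernstein- and Markov-type inequalities for rational functions}, Acta Math. \textbf{219} (2017), 21--63.

\bibitem{Keo} F.~R. Keogh, \emph{A characterisation of convex domains in the plane}, Bull. London Math. Soc. \textbf{8} (1976), 183--185.

\bibitem{Pel} V.~V. Peller, \emph{Hankel operators of class $\mathfrak S_p$ and their applications (rational approximation, Gaussian processes, the problem of majorizing operators)}, Mat. Sb. (N.S.) \textbf{113(155)} (1980), 538--581.

\bibitem{PSS} S.~J. Poreda, E.~B. Saff and G.~S. Shapiro, \emph{Fundamental constants for rational functions}, Trans. Amer. Math. Soc. \textbf{189} (1974), 351--358.

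\bibitem{Top} P.~Topping, \emph{The optimal constant in Wente's $L^\infty$ estimate}, Comment. Math. Helv. \textbf{72} (1997), 316--328.

\bibitem{Wen} H.~C. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. \textbf{26} (1969), 318--344.

\end{thebibliography}

\end{document}
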